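\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathbb V}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[One measurement for fractional parabolic equations]{The space-time fractional Calder\'on problem with one measurement: critical potentials and unknown metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
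We consider the exterior inverse problem for $(\p_t-\Delta_g)^s+Q(t,x)$, $0<s<1$, where $g$ is a smooth metric on $\R^n$ and $Q$ is a potential in a scaling-critical class such as $L^{(n+2)/(2s)}$. For known $g$, we show that any nonzero input, observed on any open set of the space-time exterior, determines $Q$ exactly between the start of the input and the end of the observation. For unknown $g$, we construct one smooth input which determines both $g$ and $Q$ up to a diffeomorphism. The main step is a unique continuation theorem from sets of positive measure, which we derive from a Carleman estimate for the parabolic extension problem and a moment argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article asks how much a single exterior measurement reveals about a space-time fractional parabolic equation. Let $n\geq1$, $0<s<1$ and $T>0$, let $\Omega\subset\R^n$ be bounded and open, and put $\Omega_e=\R^n\setminus\overline\Omega$. By a \emph{metric} we mean a smooth Riemannian metric $g$ on $\R^n$ with $C^{-1}I\leq g\leq CI$ for some $C$. With $\LL=\p_t-\Delta_g$, we consider the problem
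\begin{equation}\label{eq:main}
\begin{cases}
(\LL^s+Q(t,x))u=0&\text{in }\Omega_T:=(-T,T)\times\Omega,\\
u=f&\text{in }(\Omega_e)_T:=(-T,T)\times\Omega_e,\\
u=0&\text{for }t\leq-T,
\end{cases}
\end{equation}
and its Dirichlet-to-Neumann (DN) map
\[
\Lambda_{g,Q}f=\LL^su|_{(\Omega_e)_T}.
\]
Lai, Lin and R\"uland \cite{LLR} introduced this problem for the Euclidean metric. Their main theorem determines a bounded potential $Q$, subject to an eigenvalue condition, from $\Lambda_{g,Q}f$ on $(-T,T)\times\U_2$ for all $f\in C_c^\infty((-T,T)\times\U_1)$, where $\U_1,\U_2\subset\Omega_e$ are open.

We show that one measurement suffices, for the optimal Lebesgue class of potentials, and even if the metric is unknown. Two properties of the operator shape the results.
\begin{itemize}
\item \textbf{Causality.} The value of $\LL^su$ depends only on the past of $u$. Thus $Q$ is invisible before the input starts and after the observation ends. Causality also makes the eigenvalue condition automatic.
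\item \textbf{Memory.} The value of $\LL^su$ depends on the \emph{whole} past of $u$. As a result, an arbitrarily short observation determines the solution at all earlier times, and causality is the only obstruction to recovering $Q$.
\end{itemize}

\subsection{Earlier work}
Besides their main theorem, the authors of \cite{LLR} obtained a single measurement result for continuous potentials. Recovery of bounded potentials from infinitely many measurements was extended to known variable coefficients by Banerjee and Senapati \cite{BS}, and to sums of fractional powers by Lai, Lin and Yan \cite{LLY}. Leading coefficients were studied, without a potential and with infinitely many measurements, in \cite{LLU22,LLU23,Lin}.

The elliptic theory began with \cite{GSU}. Critical potentials were treated with infinitely many measurements in \cite{RS}. One measurement was shown to suffice in \cite{GRSU} for continuous potentials, and for bounded ones if $s\geq1/4$. Metrics were recovered in \cite{FGKU,FGKRSU}. Recently Feizmohammadi, Krupchyk and Uhlmann \cite{FKU} recovered a closed manifold together with a smooth potential from the full local Cauchy data set, and announced a Euclidean counterpart.

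As observed in \cite{GRSU}, a single measurement result for discontinuous potentials rests on unique continuation from sets of positive measure. For $(\p_t-\Delta)^s$ this property is due to Banerjee and Garofalo \cite{BG24}. Their theorem, like the strong unique continuation theorems of \cite{BG18,ABDG}, requires differentiability of the potential. Carleman inequalities for fractional powers of the Euclidean backward heat operator were given in \cite{Stan}. For the Euclidean fractional Laplacian, Prasad \cite{Pr} recently proved strong unique continuation with potentials in $L^{n/(2s)}$, $n\geq3$. To our knowledge, the three theorems below are new even for bounded potentials.

\subsection{Main results}
We first describe the potentials, which may be complex valued.

\begin{definition}
A pair $(q,r)\in(1,\infty]^2$ is \emph{critical} if
\begin{equation}\label{eq:crit}
\frac1q+\frac n{2r}=s.
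\end{equation}
A function on a bounded open set $O\subset\R^{n+1}$, extended by zero, is \emph{admissible} if it lies in the closure of $L^\infty(O)$ in $L^q_tL^r_x$ for some critical pair.
\end{definition}

If $q<\infty$, the closure is the whole space. Hence every $Q\in L^p(\Omega_T)$ with $p\geq(n+2)/(2s)$ is admissible. If $n>2s$, so is every $Q\in C([-T,T];L^{n/(2s)}(\Omega))$. We prove in Section \ref{sec:forward} that \eqref{eq:main} is well-posed for every admissible $Q$ and every $f$ in the energy space $\widetilde\HH^s((\Omega_e)_T)$. For an input $f\neq0$ and a nonempty open set $W\subset(\Omega_e)_T$, put
\[
t_f=\inf\{t:(t,x)\in\supp f\},\qquad t_W=\sup\{t:(t,x)\in W\}.
\]

\begin{theorem}[Global uniqueness with one measurement]\label{thm:Q}
Let $g$ be a metric and let $Q_1,Q_2$ be admissible on $\Omega_T$. Let $f\in\widetilde\HH^s((\Omega_e)_T)\setminus\{0\}$, and let $W\subset(\Omega_e)_T$ be nonempty and open. Then
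\[
\Lambda_{g,Q_1}f=\Lambda_{g,Q_2}f\ \text{ in }W
\quad\Longleftrightarrow\quad
Q_1=Q_2\ \text{ a.e. in }(t_f,t_W)\times\Omega .
\]
\end{theorem}

The interval $(t_f,t_W)$ is empty if $t_W\leq t_f$. With a suitable input we also recover the metric.

\begin{theorem}[Simultaneous recovery]\label{thm:g}
Let $n\geq2$, and let $\Omega$ be Lipschitz with $\Omega_e$ connected. Let $\U\Subset\Omega_e$ be a ball and $-T\leq T_1<T_2\leq T$. There is a smooth input $f$, supported in $[T_1,T_2)\times\overline\U$ and with $t_f=T_1$, which has the following property.

Let $g_1,g_2$ be metrics which agree in $\Omega_e$, let $Q_1,Q_2$ be admissible on $\Omega_T$, and let $W\subset(\Omega_e)_T$ be a nonempty open set with $t_W>T_1$. Then $\Lambda_{g_1,Q_1}f=\Lambda_{g_2,Q_2}f$ in $W$ if and only if there is a diffeomorphism $\Phi$ of $\R^n$, equal to the identity in $\Omega_e$, such that
\[
g_1=\Phi^*g_2\ \text{ in }\R^n,\qquad Q_1(t,x)=Q_2(t,\Phi(x))\ \text{ a.e. in }(T_1,t_W)\times\Omega .
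\]
\end{theorem}

Both results depend on the following theorem.

\begin{theorem}[Unique continuation from measurable sets]\label{thm:ucp}
Let $g$ be a metric, let $O\subset\R^{n+1}$ be bounded and open, and let $V\geq0$ be admissible on $O$. Suppose that $u\in\HH^s(\R^{n+1})$ satisfies $\LL^su\in L^1_{loc}(O)$ and
\[
|\LL^su|\leq V|u|\quad\text{a.e. in }O.
\]
If $u$ vanishes on a subset of $O\cap\{t>t_*\}$ of positive measure, then $u=0$ a.e. in $(-\infty,t_*)\times\R^n$.
\end{theorem}

\begin{remark}\label{rem:sharp}
We comment on the scope of these results.
\begin{itemize}
\item[1.] Letting $t_f\to-T$ in Theorem \ref{thm:Q} gives \cite[Theorem 1.1]{LLR}. Theorem \ref{thm:g} with $T_1=-T$ shows that the data of that theorem also determine the metric, since our $f$ is a limit of functions in $C_c^\infty((-T,T)\times\U)$.
\item[2.] The exponent $(n+2)/(2s)$ is the smallest one for which the variational problem makes sense. Suppose that $\int|Q||v|^2<\infty$ for all $Q\in L^p(\Omega_T)$ and all $v\in\HH^s$ supported in $\overline{\Omega_T}$. Then these $v$ lie in $L^{2p'}(\Omega_T)$. The closed graph theorem and parabolic scaling force $p\geq(n+2)/(2s)$. We make no claim about Theorem \ref{thm:ucp} below this exponent.
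\item[3.] In contrast with Theorem \ref{thm:Q}, Theorem \ref{thm:g} is false for arbitrary inputs when $n\geq3$; see Remark \ref{rem:radial}.
\end{itemize}
\end{remark}

The use of the spectral gap of the Hermite operator in parabolic Carleman estimates goes back to \cite{Es,EV}, see also \cite{KT}. Conformal coordinates were applied to the extension problem in \cite{LLR}. Quotients of Gamma functions play a role similar to ours in \cite{JK}. Our argument has three further ingredients. We sum the boundary resolvent exactly, which gives the critical estimate for every $s$. We recover resonant modes from the boundary trace, which converts density of the zero set into vanishing of infinite order. Finally, we treat $g$ as a perturbation of the Euclidean metric on balls of radius $\beta^{-1/2}$, where $\beta$ is the Carleman parameter. The resulting bounds grow like $(C\beta)^{2\beta}$, which is just enough for a Stieltjes moment problem to be determinate.

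For Theorem \ref{thm:g} we use the moment method of \cite{FGKU}, in the form with finite propagation speed found in \cite{FKU}. The idea of packing a dense family of sources into one input appears, for time-independent equations, in \cite{HLYZ}. Since $Q$ depends on time, we separate the sources by a short-time energy estimate.

\subsection{Outline}
Section \ref{sec:prelim} fixes notation and contains two uniqueness lemmas. The forward problem is solved in Section \ref{sec:forward}, and the extension problem is recalled in Section \ref{sec:ext}. In Section \ref{sec:ucp} we prove the Carleman estimate and Theorem \ref{thm:ucp}. Theorems \ref{thm:Q} and \ref{thm:g} are proved in Section \ref{sec:inverse}.

\section{Preliminary results}\label{sec:prelim}

\subsection{The operator and the function spaces}
We write $\br a=1+|a|$. The operator $A=-\Delta_g$ is self-adjoint and nonnegative in $L^2(\R^n,dV_g)$. Its heat kernel satisfies
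\begin{equation}\label{eq:gauss}
0\leq p_\tau(x,x')\leq C\tau^{-n/2}e^{-d_g(x,x')^2/(5\tau)},\qquad\tau>0.
\end{equation}
Indeed, the on-diagonal bound follows from the Nash inequality, and it implies the Gaussian bound with any constant larger than $4$ in place of $5$, see \cite{Gr}. The spectral theorem gives
\begin{equation}\label{eq:cos}
e^{-\tau A}=\frac1{\sqrt{\pi\tau}}\int_0^\infty e^{-\varrho^2/(4\tau)}\cos(\varrho\sqrt A)\,d\varrho .
\end{equation}
The part of this integral over $\varrho\geq d$ has operator norm at most $e^{-d^2/(4\tau)}$.

Let $(\cdot,\cdot)$ be the inner product of $L^2(\R^{n+1},dt\,dV_g)$. In this space $\LL=\p_t+A$ is normal, with spectrum in $\{\re\zeta\geq0\}$, and we define $\LL^s$ by the functional calculus. As in \cite{LLR}, let
\[
\HH^s=\HH^s(\R^{n+1})=H^{s/2}(\R;L^2(\R^n))\cap L^2(\R;H^s(\R^n)).
\]
Let $\widetilde\HH^s(O)$ be the closure of $C_c^\infty(O)$ in $\HH^s$, and let $\V$ be the space of elements of $\HH^s$ supported in $\overline{\Omega_T}$. Since $s/2<1/2$, multiplication by $1_{\{t<t_1\}}$ is bounded on $\HH^s$.

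The domain of $A^{1/2}$ is $H^1(\R^n)$. By interpolation, $\|(1+|\LL|)^{s/2}u\|_{L^2}$ is an equivalent norm on $\HH^s$, so $\LL^s$ maps $\HH^s$ into its dual. We have $e^{-\tau\LL}u(t)=e^{-\tau A}u(t-\tau)$ and
\begin{equation}\label{eq:bal}
\langle\LL^su,w\rangle=\frac1{\Gamma(-s)}\int_0^\infty(e^{-\tau\LL}u-u,w)\,\frac{d\tau}{\tau^{1+s}},\qquad u,w\in\HH^s .
\end{equation}
The integral converges absolutely, because $|e^{-\tau\zeta}-1|\leq\min(2,\tau|\zeta|)$ for $\re\zeta\geq0$.

Given a critical pair, put
\[
\frac1{q_*}=\frac12-\frac1{2q},\qquad\frac1{r_*}=\frac12-\frac1{2r},
\]
\[
Z=L^q_tL^r_x,\qquad Y=L^{q_*}_tL^{r_*}_x,\qquad Y'=L^{q_*'}_tL^{r_*'}_x .
\]
Then $2\leq q_*,r_*<\infty$, and
\begin{equation}\label{eq:sob}
\|Vu\|_{Y'}\leq\|V\|_Z\|u\|_Y,\qquad\|u\|_Y\leq C\|u\|_{\HH^s}.
\end{equation}
The first bound is H\"older's inequality. The second follows from \eqref{eq:crit}, the embedding $H^{n/(2r)}(\R^n)\subset L^{r_*}$, and the Hilbert space valued embedding $H^{1/(2q)}(\R)\subset L^{q_*}$.

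\subsection{Two uniqueness lemmas}
The first lemma is a form of Hardy's classical criterion for the Stieltjes moment problem.

\begin{lemma}\label{lem:mom}
Let $U$ be measurable on $(0,\infty)$. Suppose that, for some $K$ and all integers $m\geq0$,
\[
\int_0^\infty\tau^{-1-s-m}|U|\,d\tau\leq K^{m+1}(2m)!\qquad\text{and}\qquad\int_0^\infty\tau^{-1-s-m}U\,d\tau=0 .
\]
Then $U=0$ a.e.
\end{lemma}

\begin{proof}
The first condition gives $\int\cosh(\eps\tau^{-1/2})\tau^{-1-s}|U|\,d\tau<\infty$ for $\eps^2K<1$. Hence
\[
\xi\mapsto\int_0^\infty\cos(\xi\tau^{-1/2})\,\tau^{-1-s}U\,d\tau
\]
is holomorphic in a strip around $\R$. By the second condition its Taylor series at $0$ vanishes. We conclude by the injectivity of the cosine transform in the variable $\tau^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:heat}
Let $g_1,g_2$ be metrics which agree in a connected open set $D$, and let $A_j=-\Delta_{g_j}$ and $\phi_j\in L^2(\R^n)$. If
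\[
w(\sigma,x)=e^{-\sigma A_1}\phi_1(x)-e^{-\sigma A_2}\phi_2(x)
\]
vanishes on a subset of $(0,\infty)\times D$ of positive measure, then it vanishes in $(0,\infty)\times D$.
\end{lemma}

\begin{proof}
For each $x$, the function $w(\cdot,x)$ is real analytic on $(0,\infty)$ and bounded on $[1,\infty)$. So $w(\cdot,x)\equiv0$ for $x$ in a set $S\subset D$ of positive measure. By subordination,
\begin{align*}
P(y,x)&:=e^{-y\sqrt{A_1}}e^{-A_1}\phi_1(x)-e^{-y\sqrt{A_2}}e^{-A_2}\phi_2(x)\\
&=\frac y{2\sqrt\pi}\int_0^\infty\sigma^{-3/2}e^{-y^2/(4\sigma)}w(\sigma+1,x)\,d\sigma .
\end{align*}
Thus $P$ is a smooth solution of $(\p_y^2+\Delta_{g_1})P=0$ in $(0,\infty)\times D$ which vanishes on $(0,\infty)\times S$. All its derivatives vanish at almost every point of that set. By strong unique continuation for smooth second order elliptic equations \cite{Ar}, $P=0$ in $(0,\infty)\times D$. Injectivity of the Laplace transform and analyticity in $\sigma$ give the claim.
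\end{proof}

\section{Analysis of the initial exterior value problem}\label{sec:forward}

\subsection{Well-posedness}
Let $Q$ be admissible on $\Omega_T$. By \eqref{eq:sob}, the form
\[
B_Q(u,w)=\langle\LL^su,w\rangle+(Qu,w)
\]
is bounded on $\HH^s$. Given $f\in\widetilde\HH^s((\Omega_e)_T)$, a \emph{solution} of \eqref{eq:main} is a function $u=f+v$ with $v\in\V$ and $B_Q(u,w)=0$ for all $w\in\V$. This is the definition used in \cite{LLR}; in particular $u$ is normalized to vanish for $t>T$.

\begin{proposition}\label{prop:wp}
There are $c>0$ and $\lambda_0\geq1$ such that, for $\lambda\geq\lambda_0$ and $v\in\V$,
\begin{equation}\label{eq:coer}
\re B_Q(v,e^{-2\lambda t}v)\geq c\|e^{-\lambda t}v\|_{\HH^s}^2+c\lambda^s\|e^{-\lambda t}v\|_{L^2}^2 .
\end{equation}
For every $f\in\widetilde\HH^s((\Omega_e)_T)$, problem \eqref{eq:main} has a unique solution, and $\|u\|_{\HH^s}\leq C\|f\|_{\HH^s}$.
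\end{proposition}

\begin{proof}
Put $v_\lambda=e^{-\lambda t}v\in\V$. Since $e^{-\tau\LL}v=e^{\lambda t}e^{-\tau(\LL+\lambda)}v_\lambda$, formula \eqref{eq:bal} and its analogue for $\LL+\lambda$ give
\[
B_Q(v,e^{-2\lambda t}v)=\langle(\LL+\lambda)^sv_\lambda,v_\lambda\rangle+(Qv_\lambda,v_\lambda).
\]
For $\re\zeta\geq0$ we have $\re(\zeta+\lambda)^s\geq\cos(s\pi/2)|\zeta+\lambda|^s\geq c(|\zeta|^s+\lambda^s)$. For any $\eps>0$, splitting $Q$ into a bounded part and a part which is small in $Z$ gives
\[
|(Qv_\lambda,v_\lambda)|\leq\eps\|v_\lambda\|_{\HH^s}^2+C_\eps\|v_\lambda\|_{L^2}^2 .
\]
This proves \eqref{eq:coer}. Multiplication by $e^{\pm\lambda t}$ is an automorphism of $\V$. The Lax--Milgram lemma for the form $B_Q(v,e^{-2\lambda t}w)$ now gives the remaining assertions.
\end{proof}

\subsection{The DN map and causality}
We define $\Lambda_{g,Q}f$ as the restriction of the distribution $\LL^su$ to $(\Omega_e)_T$.

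\begin{lemma}\label{lem:causal}
Let $f\neq0$, and let $u=f+v$ solve \eqref{eq:main}.
\begin{itemize}
\item[(i)] We have $u=0$ for $t<t_f$.
\item[(ii)] If $Q_1=Q_2$ a.e. in $(t_f,t_1)\times\Omega$, the corresponding solutions satisfy $u_1=u_2$ and $\LL^su_1=\LL^su_2$ for $t<t_1$.
\item[(iii)] If $\supp f\subset\R\times\overline\U$ with $\U\Subset\Omega_e$, then for all small $\eps>0$
\[
\|v\|_{L^2(\{t<t_f+\eps\})}\leq C\eps^s\|f\|_{L^2(\{t<t_f+\eps\})}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $t_1$ and write $v^-=1_{\{t<t_1\}}v$, and similarly $f^-$. By \eqref{eq:bal}, $\langle\LL^sw_1,w_2\rangle=0$ if $w_1$ vanishes for $t<t_1$ and $w_2$ vanishes for $t>t_1$. Therefore
\begin{equation}\label{eq:trunc}
B_Q(v^-,w)=-\langle\LL^sf^-,w\rangle\quad\text{for all $w\in\V$ vanishing for $t>t_1$.}
\end{equation}
For (i), take $t_1=t_f$ and $w=e^{-2\lambda t}v^-$, and use \eqref{eq:coer}. In (ii), part (i) and \eqref{eq:trunc} give $B_{Q_1}(v_1^--v_2^-,w)=0$ for the same class of $w$. So $v_1^-=v_2^-$ by \eqref{eq:coer}, and the claim on $\LL^su_j$ follows from \eqref{eq:bal}.

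In (iii), let $d>0$ be the $g$-distance between $\overline\U$ and $\overline\Omega$. By \eqref{eq:cos} and finite speed of propagation,
\[
|(e^{-\tau\LL}f^-,w)|\leq e^{-d^2/(4\tau)}\|f^-\|_{L^2}\|w\|_{L^2},\qquad w\in\V .
\]
Also $(f^-,w)=0$, so $|\langle\LL^sf^-,w\rangle|\leq C\|f^-\|_{L^2}\|w\|_{L^2}$. Take $t_1=t_f+\eps$, $\lambda=1/\eps$ and $w=e^{-2\lambda t}v^-$ in \eqref{eq:trunc}. The weight $e^{-\lambda t}$ varies by a factor $e$ on $[t_f,t_1]$, so \eqref{eq:coer} gives (iii).
\end{proof}

\section{The extension problem}\label{sec:ext}

We write $X=(x,y)\in\R^n\times(0,\infty)$ and $\mathcal B=y^{2s-1}\p_yy^{1-2s}\p_y$. The next result is known, see \cite{NS,ST,BS}. We recall its proof in the form that we need.

\begin{proposition}\label{prop:ext}
For $u\in\HH^s$ there is a function $\tilde u(t,X)$ with trace $u$ on $\{y=0\}$ such that
\begin{equation}\label{eq:energy}
\int_{\{y<1\}}\big(|\tilde u|^2+|\nabla_X\tilde u|^2\big)y^{1-2s}\,dt\,dX<\infty
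\end{equation}
and, for a constant $d_s>0$,
\[
(\p_t-\Delta_g-\mathcal B)\tilde u=0\ \text{ for }y>0,\qquad-y^{1-2s}\p_y\tilde u=d_s\LL^su\ \text{ on }y=0 .
\]
The problem holds weakly, with test functions in $C_c^\infty(\R^{n+1}\times[0,\infty))$.
\end{proposition}

\begin{proof}
For $\re\zeta\geq0$, $\zeta\neq0$, let $E(y,\zeta)=2^{1-s}\Gamma(s)^{-1}(y\sqrt\zeta)^sK_s(y\sqrt\zeta)$. Then $\mathcal BE=\zeta E$. Since $|\arg\sqrt\zeta|\leq\pi/4$, the asymptotics of the Bessel function $K_s$ show that $E$ is bounded, that $E\to1$ and $-y^{1-2s}\p_yE\to d_s\zeta^s$ as $y\to0$, and that
\[
\int_0^\infty\big(|\zeta||E|^2+|\p_yE|^2\big)y^{1-2s}\,dy\leq C|\zeta|^s .
\]
Put $\tilde u=E(y,\LL)u$. The assertions follow from the spectral theorem, an integration by parts in $y$, and the inequality $A\leq|\LL|$.
\end{proof}

\section{Unique continuation from measurable sets}\label{sec:ucp}

\subsection{A Carleman estimate in conformal coordinates}
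Let $\gamma$ and $\mu$ be the probability measures
\[
d\gamma=(4\pi)^{-n/2}e^{-|x|^2/4}dx,\qquad d\mu=c_s\,y^{1-2s}e^{-y^2/4}\,dy\,d\gamma .
\]
The Dirichlet form on $H^1(\mu)$ generates the operator
\[
H=-\Delta_x-\mathcal B+\tfrac12X\cdot\nabla_X .
\]
Let $h_\alpha$ be the orthonormal Hermite polynomials for $\gamma$. They satisfy
\[
(-\p_i+x_i/2)h_\alpha=\sqrt{(\alpha_i+1)/2}\;h_{\alpha+e_i}.
\]
With the Laguerre polynomials $L_m^{(-s)}$, put
\[
l_m(y)=\kappa_m^{-1/2}L_m^{(-s)}(y^2/4),\qquad\kappa_m=\frac{\Gamma(m+1-s)}{m!\,\Gamma(1-s)}\asymp\br m^{-s}.
\]
The products $h_\alpha l_m$ form an orthonormal basis of eigenfunctions of $H$ in $L^2(\mu)$. The eigenvalues are $|\alpha|/2+m$, and $l_m(0)=\kappa_m^{1/2}$.

Subscripts $\alpha m$ and $\alpha$ denote coefficients in the bases $h_\alpha l_m$ and $h_\alpha$. The trace map $z\mapsto z^0=z|_{y=0}$ is bounded from $H^1(\mu)$ to $L^2(\gamma)$, and eigenfunction expansions converge in $H^1(\mu)$. Hence
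\begin{equation}\label{eq:trace}
z^0_\alpha=\sum_m\kappa_m^{1/2}z_{\alpha m}.
\end{equation}

Our functions also depend on a time variable $\ell\in\R$, and a hat denotes the Fourier transform from $\ell$ to $\lambda$. In this section $\|\cdot\|$ is the norm of $L^2(d\ell\,d\mu)$, or of $L^2(d\ell\,d\gamma)$ for boundary functions. We fix a critical pair, and we take the norms of $Y$, $Y'$ and $Z$ with respect to Lebesgue measure. For $\beta\in\R$ put
\[
\zeta=\frac{|\alpha|}2-\beta+i\lambda,\qquad\nu_\alpha=1+\frac{|\alpha|}{\br\beta}.
\]

\begin{lemma}\label{lem:herm}
For functions of $(\ell,x)$, with $C$ independent of $\beta\in\R$,
\begin{align}
\|e^{-|x|^2/8}\phi\|_Y^2&\leq C\sum_\alpha\int\br\zeta^s|\hat\phi_\alpha|^2\,d\lambda,\label{eq:herm1}\\
\sum_\alpha\int\br\zeta^{-s}|\hat G_\alpha|^2\,d\lambda&\leq C\|e^{-|x|^2/8}G\|_{Y'}^2.\label{eq:herm2}
\end{align}
\end{lemma}

\begin{proof}
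The functions $e^{-|x|^2/8}h_\alpha$ are the eigenfunctions of
\[
\mathcal N=-\Delta+|x|^2/16-n/4
\]
in $L^2(dx)$, with eigenvalues $|\alpha|/2$. Put $\sigma(p)=\frac n2(\frac12-\frac1p)$, so that $\sigma(r_*)=n/(4r)<1/2$. We claim that
\begin{equation}\label{eq:unif}
\|\psi\|_{L^{r_*}}\leq C\|\br{\mathcal N-\beta}^{n/(4r)}\psi\|_{L^2}.
\end{equation}
We may assume that $r_*>2$. Mehler's formula and interpolation give $\|e^{-i\theta\mathcal N}\|_{L^{p'}\to L^p}\leq C|\theta|^{-2\sigma(p)}$ for $|\theta|\leq1$ and $p\geq2$. Choose $\eta\in C_c^\infty(-1,1)$ with $\hat\eta\geq1_{[-1,1]}$ on $\R$. If $\sigma(p)<1/2$ and $R\geq1$, the operator
\[
\hat\eta\Big(\frac{\mathcal N-\beta}R\Big)=\int R\,\eta(R\theta)e^{-i\theta(\mathcal N-\beta)}\,d\theta
\]
maps $L^{p'}$ to $L^p$ with norm at most $CR^{2\sigma(p)}$. By the $TT^*$ argument, the spectral projection onto $\{|\mathcal N-\beta|\leq R\}$ maps $L^2$ to $L^p$ with norm at most $CR^{\sigma(p)}$.

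Let $P_j$, $j\geq0$, be the projection onto $\{2^j\leq\br{\mathcal N-\beta}<2^{j+1}\}$. Then $(\psi_j)\mapsto\sum P_j\psi_j$ is bounded from $\ell^1(L^2)$ with weight $2^{j\sigma(p)}$ to $L^p$. This holds for $p=2$ and for some finite $p>r_*$. By real interpolation \cite[Theorems 5.3.1 and 5.6.1]{BL}, the map is bounded from $\ell^2(L^2)$ with weight $2^{j\sigma(r_*)}$ to $L^{r_*,2}\subset L^{r_*}$. This is \eqref{eq:unif}.

Now apply \eqref{eq:unif} for each $\ell$, and then the embedding $H^{1/(2q)}(\R;L^2)\subset L^{q_*}(\R;L^2)$. By \eqref{eq:crit},
\[
\br\lambda^{1/(2q)}\br{|\alpha|/2-\beta}^{n/(4r)}\leq\br\zeta^{s/2},
\]
and \eqref{eq:herm1} follows. The estimate \eqref{eq:herm2} is its dual.
\end{proof}

\begin{lemma}\label{lem:sums}
If $|\zeta+m|\geq1/4$ for all integers $m\geq0$, then
\[
|\zeta+m|\geq c\nu_\alpha,\qquad\sum_m\frac{\kappa_m}{|\zeta+m|^2}\leq\frac C{\nu_\alpha\br\zeta^s},\qquad\Big|\sum_m\frac{\kappa_m}{\zeta+m}\Big|\leq\frac C{\br\zeta^s},
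\]
with constants depending only on $s$.
\end{lemma}

\begin{proof}
Either $|\alpha|\leq4\br\beta$, so that $\nu_\alpha\leq5$, or $\re\zeta\geq|\alpha|/4\geq\nu_\alpha/8$. This gives the first bound, and also $\sum_m|\zeta+m|^{-2}\leq C/\nu_\alpha$.

In the second sum, the terms with $m>|\zeta|/2$ have $\kappa_m\leq C\br\zeta^{-s}$, so they obey the required bound. The remaining terms contribute at most $C\br\zeta^{1-s}\br\zeta^{-2}$, which suffices because $\br\zeta\geq c\nu_\alpha$.

For the third sum we use $\sum_m\kappa_m\xi^m=(1-\xi)^{s-1}$. Integrating against $\xi^{\zeta-1}$ over $(0,1)$ for $\re\zeta>0$, and continuing analytically, we find
\[
\sum_m\frac{\kappa_m}{\zeta+m}=\Gamma(s)\frac{\Gamma(\zeta)}{\Gamma(\zeta+s)}=\Gamma(s)\frac{\sin\pi(\zeta+s)}{\sin\pi\zeta}\,\frac{\Gamma(1-s-\zeta)}{\Gamma(1-\zeta)}.
\]
Apply Stirling's formula to the middle expression if $\re\zeta\geq0$, and to the last one otherwise. In the latter case $\zeta$ has distance at least $1/4$ from $\Z$, so the quotient of sines is bounded.
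\end{proof}

Consider the problem
\begin{equation}\label{eq:model}
(\p_\ell+H-\beta)z=F_0+\sum_{i=1}^n\p_{x_i}F_i,\qquad-c_sy^{1-2s}\p_yz|_{y=0}=G .
\end{equation}
We understand it weakly, with test functions $\eta(\ell)h_\alpha l_m$, $\eta\in C_c^\infty(\R)$. This means that
\begin{equation}\label{eq:ode}
\Big(\p_\ell+\frac{|\alpha|}2+m-\beta\Big)z_{\alpha m}=F_{\alpha m}+\kappa_m^{1/2}G_\alpha,
\end{equation}
where $F_{\alpha m}=(F_0)_{\alpha m}+\sum_i\sqrt{(\alpha_i+1)/2}\,(F_i)_{\alpha+e_i,m}$. Put
\begin{align*}
N_\beta(z)&=\|z\|+\br\beta^{-1/2}\|\nabla_xz\|+\|z^0\|+\|e^{-|x|^2/8}z^0\|_Y,\\
M_\beta&=\|F_0\|+\br\beta^{1/2}\sum_{i=1}^n\|F_i\|+\|e^{-|x|^2/8}G\|_{Y'}.
\end{align*}

\begin{proposition}[Carleman estimate]\label{prop:carl}
Let $z\in L^2(\R;H^1(\mu))$ solve \eqref{eq:model}, with $M_\beta<\infty$ and all functions compactly supported in $\ell$.
\begin{itemize}
\item[(a)] If $\beta\in\frac14+\frac12\Z$, then $N_\beta(z)\leq CM_\beta$, with $C$ independent of $\beta$.
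\item[(b)] For every $\beta_1>0$ there is $C_1$ such that, for all $|\beta|\leq\beta_1$,
\[
N_\beta(z)\leq C_1M_\beta+C_1\sum_{|\alpha|\leq2\beta_1+1}\|1_{[-1,1]}*z^0_\alpha\|_{L^2(\R)}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:ode}, $(\zeta+m)\hat z_{\alpha m}=\hat F_{\alpha m}+\kappa_m^{1/2}\hat G_\alpha$. Suppose that $|\zeta+m|\geq1/4$ for all $m$. Then \eqref{eq:trace} gives
\[
\hat z^0_\alpha=\sum_m\frac{\kappa_m^{1/2}\hat F_{\alpha m}}{\zeta+m}+\hat G_\alpha\sum_m\frac{\kappa_m}{\zeta+m}.
\]
Lemma \ref{lem:sums} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:mode}
\nu_\alpha\sum_m|\hat z_{\alpha m}|^2+\br\zeta^s|\hat z^0_\alpha|^2\leq C\Big(\nu_\alpha^{-1}\sum_m|\hat F_{\alpha m}|^2+\br\zeta^{-s}|\hat G_\alpha|^2\Big).
\end{equation}
In case (a) this applies to all $(\alpha,\lambda)$. We sum in $\alpha$ and integrate in $\lambda$. The left side controls $N_\beta(z)^2$, by \eqref{eq:herm1} and because $\|\nabla_xz\|^2=\sum\frac{|\alpha|}2\|z_{\alpha m}\|_{L^2(\R)}^2$. The right side is at most $CM_\beta^2$, by \eqref{eq:herm2} and because $(1+|\alpha|)/\nu_\alpha\leq\br\beta$.

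In case (b) we must also treat those $(\alpha,\lambda)$ for which $|\zeta+m_0|<1/4$ for some $m_0\geq0$. Then $|\lambda|<1/4$ and $|\alpha|\leq2\beta_1+1$. Moreover $\nu_\alpha$, $\br\zeta$ and $\kappa_{m_0}^{-1}$ are bounded in terms of $\beta_1$. For $m\neq m_0$ we have $|\zeta+m|\geq\frac34|m-m_0|$, and so
\[
\sum_{m\neq m_0}|\hat z_{\alpha m}|^2+\Big(\sum_{m\neq m_0}\kappa_m^{1/2}|\hat z_{\alpha m}|\Big)^2\leq C_1\Big(\sum_m|\hat F_{\alpha m}|^2+|\hat G_\alpha|^2\Big).
\]
The missing mode is obtained from the trace:
\[
\kappa_{m_0}^{1/2}\hat z_{\alpha m_0}=\hat z_\alpha^0-\sum_{m\neq m_0}\kappa_m^{1/2}\hat z_{\alpha m}.
\]
Thus \eqref{eq:mode} holds with a constant depending on $\beta_1$ and the additional term $C_1|\hat z_\alpha^0|^2$ on the right. The Fourier transform of $1_{[-1,1]}$ is at least $1$ for $|\lambda|<1/4$, so we can conclude as before.
\end{proof}

\subsection{Vanishing at a density point}
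Let $u$, $V$ and $O$ be as in Theorem \ref{thm:ucp}, and let $(q,r)$ be a critical pair for $V$. By the Lebesgue differentiation theorem for the parabolic distance, almost every point $(t_0,x_0)\in O$ of the set $\{u=0\}$ is a density point of this set with respect to the cylinders $(t_0-\rho^2,t_0+\rho^2)\times B_\rho(x_0)$. We fix such a point. From now on, constants may depend on $u$, $V$, $g$ and the point.

We use geodesic normal coordinates centered at $x_0$. In them $d_g(x_0,x)=|x|$ and
\[
\Delta_g=\Delta+\p_i(a^{ij}\p_j)+b\cdot\nabla,\qquad|a^{ij}(x)|\leq C|x|^2,\quad|b(x)|\leq C|x| .
\]
For $t<t_0$ we write $\tau=t_0-t=e^{-\ell}$ and
\[
w^\sharp(\ell,X)=w(t_0-e^{-\ell},e^{-\ell/2}X).
\]
Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For small $\rho\in(0,1)$ put
\[
\chi_\rho=\chi_0(\tau/\rho^2)\chi_0(|x|/\rho)\chi_0(y/\rho),\qquad v_\rho=(\chi_\rho\tilde u)^\sharp,
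\]
\[
R_\rho=[\p_t-\Delta_g-\mathcal B,\chi_\rho]\tilde u .
\]
Then $|R_\rho|\leq C\rho^{-2}(|\tilde u|+|\nabla\tilde u|)$, and $R_\rho$ vanishes unless $\tau\geq\rho^2/2$ or $|X|\geq\rho/2$.

We record two elementary bounds. If $w$ is supported in $\{\tau\leq1\}$, a change of variables gives
\begin{equation}\label{eq:cov}
\|e^{\beta\ell}w^\sharp\|^2\leq C\int_{\{\tau>0\}}\tau^{-2\beta-2-n/2}e^{-|X|^2/(4\tau)}|w|^2y^{1-2s}\,dt\,dX .
\end{equation}
Also, for $k\geq1$,
\begin{equation}\label{eq:sup}
\tau^{-k}e^{-d^2/(5\tau)}\leq(20k/\rho^2)^k\quad\text{if }\tau\geq\rho^2/2\text{ or }d\geq\rho/2 .
\end{equation}
Together with \eqref{eq:energy}, they show that $\|e^{\beta\ell}R_\rho^\sharp\|<\infty$ for every $\beta$. They also show that, for a given $\beta$, the finiteness of $\|e^{\beta\ell}v_\rho\|$ does not depend on $\rho$.

\begin{proposition}\label{prop:vanish}
There are $\eps_0,C>0$ such that, for all $\beta\in\frac14+\frac12\Z$ with $\beta\geq1$,
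\[
N_\beta(e^{\beta\ell}v_\rho)\leq(C\beta)^{2\beta},\qquad\text{where }\rho=\eps_0\beta^{-1/2}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The localized equation.}
We have $\tau((\p_t-\Delta-\mathcal B)w)^\sharp=(\p_\ell+H)w^\sharp$, and the change of variables multiplies $y^{1-2s}\p_yw$ by $\tau^s$. Let $\beta\in\R$, and let $\omega(\ell)$ be Lipschitz and zero for large $\ell$. By Proposition \ref{prop:ext}, the function $z=\omega e^{\beta\ell}v_\rho$ solves \eqref{eq:model} with
\begin{gather*}
F_0=\omega'e^{\beta\ell}v_\rho+\omega e^{(\beta-1)\ell}R_\rho^\sharp+e^{-\ell/2}b^\sharp\cdot\nabla_xz,\qquad F_i=(a^{ij})^\sharp\p_{x_j}z,\\
G=c_sd_s\,\omega e^{(\beta-s)\ell}(\chi_\rho\LL^su)^\sharp .
\end{gather*}
Here $z\in L^2(\R;H^1(\mu))$ has compact support in $\ell$. Also $N_\beta(z)<\infty$, by \eqref{eq:energy} and \eqref{eq:sob}. On the support of $z$ we have $|(a^{ij})^\sharp|+e^{-\ell/2}|b^\sharp|\leq C\rho^2$. By hypothesis, $|G|\leq Ce^{-s\ell}V^\sharp|z^0|$.

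Let $V_\rho$ be the restriction of $V$ to $\{0<\tau<\rho^2,\ |x|<\rho\}$. The relation \eqref{eq:crit} gives
\[
\|e^{-s\ell}V_\rho^\sharp\|_Z=\|V_\rho\|_Z=:\delta(\rho).
\]
Since $V$ is a limit of bounded functions in $Z$, we have $\delta(\rho)\to0$ as $\rho\to0$. H\"older's inequality now yields
\begin{equation}\label{eq:M}
M_\beta\leq C\big(\rho^2\br\beta+\delta(\rho)\big)N_\beta(z)+\|\omega'e^{\beta\ell}v_\rho\|+\|\omega e^{\beta\ell}R_\rho^\sharp\|,
\end{equation}
with $C$ independent of $\beta$, $\rho$ and $\omega$.

\medskip
\emph{Step 2: The resonant terms.}
Let $S_\rho=\{(\ell,x):v_\rho^0(\ell,x)\neq0\}$, which lies in $\{\ell\geq-2\log\rho\}$. For fixed $R$, the set $[\ell-1,\ell+1]\times B_R$ corresponds in the original variables to a subset of a parabolic cylinder of radius $C_Re^{-\ell/2}$ centered at $(t_0,x_0)$. The Jacobian is comparable to $e^{-\ell(n+2)/2}$ there. Since $(t_0,x_0)$ is a density point of $\{u=0\}$, it follows that
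\[
\sup_\ell\big|S_\rho\cap([\ell-1,\ell+1]\times B_R)\big|\to0\quad\text{as }\rho\to0 .
\]
Consequently, for each $\alpha$,
\[
\delta_\alpha(\rho):=\sup_\ell\|1_{S_\rho}h_\alpha\|_{L^2([\ell-1,\ell+1];L^2(\gamma))}\to0\quad\text{as }\rho\to0 .
\]
As $z^0$ vanishes outside $S_\rho$, we have
\[
|1_{[-1,1]}*z^0_\alpha(\ell)|\leq\delta_\alpha(\rho)\|z^0\|_{L^2([\ell-1,\ell+1];L^2(\gamma))}.
\]
Squaring and integrating gives
\begin{equation}\label{eq:res}
\|1_{[-1,1]}*z^0_\alpha\|_{L^2(\R)}\leq\sqrt2\,\delta_\alpha(\rho)N_\beta(z).
\end{equation}

\medskip
\emph{Step 3: Vanishing of infinite order.}
Fix $\beta_1\geq n+1$. We insert \eqref{eq:M} and \eqref{eq:res} into Proposition \ref{prop:carl}(b), and take $\rho$ so small, depending on $\beta_1$, that the terms containing $N_\beta(z)$ can be absorbed. This gives $C_2\geq1$ such that, for all $|\beta|\leq\beta_1$,
\begin{equation}\label{eq:agmon}
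\|\omega e^{\beta\ell}v_\rho\|\leq C_2\|\omega'e^{\beta\ell}v_\rho\|+C_2\|\omega e^{\beta\ell}R_\rho^\sharp\| .
\end{equation}
Suppose that $\|e^{\beta\ell}v_\rho\|<\infty$ for some such $\beta$. Then \eqref{eq:agmon} extends to all bounded Lipschitz $\omega$, as one sees by using $\omega\chi_0(\ell/L)$ and letting $L\to\infty$. Put $\eps=1/(2C_2)$ and choose $\omega=e^{\eps\min(\ell,L)}$. Since $|\omega'|\leq\eps\omega$, the first term on the right is absorbed. Letting $L\to\infty$, we get
\[
\|e^{(\beta+\eps)\ell}v_\rho\|\leq2C_2\|e^{(\beta+\eps)\ell}R_\rho^\sharp\|<\infty .
\]
By \eqref{eq:cov} we may start from $\beta=-n-1$, and we reach $\beta_1$ in finitely many steps. Since $\beta_1$ is arbitrary and finiteness does not depend on $\rho$, we conclude that $\|e^{\beta\ell}v_\rho\|<\infty$ for all $\beta$ and all small $\rho$.

\medskip
\emph{Step 4: The quantitative bound.}
Let $\beta$ and $\rho$ be as in the statement. Then $\rho^2\br\beta+\delta(\rho)\leq2\eps_0^2+\delta(\eps_0)$. For small $\eps_0$, the first term in \eqref{eq:M} can therefore be absorbed in Proposition \ref{prop:carl}(a), uniformly in $\beta$. Take $\omega=\chi_0(\ell/L)$ and let $L\to\infty$. The term with $\omega'$ tends to zero by Step 3. With $k=2\beta+2+n/2$, the bounds \eqref{eq:cov} and \eqref{eq:sup} give
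\[
N_\beta(e^{\beta\ell}v_\rho)^2\leq C\|e^{\beta\ell}R_\rho^\sharp\|^2\leq C\rho^{-4}(20k/\rho^2)^k\leq(C\beta)^{4\beta}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ucp}}
We keep the density point $(t_0,x_0)$, and consider
\[
U(\tau)=\big(e^{-\tau A}u(t_0-\tau)\big)(x_0)=\int p_\tau(x_0,x)u(t_0-\tau,x)\,dV_g(x).
\]
We show that $U$ satisfies the hypotheses of Lemma \ref{lem:mom}. Below, $\chi_\rho$ is evaluated at $y=0$.

\medskip
\emph{Step 1: Growth of the moments.}
Let $\beta$ and $\rho$ be as in Proposition \ref{prop:vanish}, and split $u=\chi_\rho u+(1-\chi_\rho)u$. By \eqref{eq:gauss} and the Cauchy--Schwarz inequality, the first part contributes at most $C\|v_\rho^0(\ell)\|_{L^2(\gamma)}$ to $|U(\tau)|$. Here we use that $\frac15>\frac18$. The square of the contribution of the second part is at most
\[
C\tau^{-n/2}\|u(t_0-\tau)\|_{L^2}^2\sup_{\{x:\ \chi_\rho\neq1\}}e^{-d_g(x_0,x)^2/(5\tau)} .
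\]
Proposition \ref{prop:vanish} and \eqref{eq:sup} therefore give
\[
\int_0^1\tau^{-2\beta}|U(\tau)|^2\,\frac{d\tau}\tau\leq(C\beta)^{4\beta}.
\]
For $\tau\geq1$ we have $|U(\tau)|\leq C\|u(t_0-\tau)\|_{L^2}$. Taking $\beta=m+9/4$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:growth}
\int_0^\infty\tau^{-1-s-m}|U|\,d\tau\leq(C(m+3))^{2m+5}\leq K^{m+1}(2m)!,\qquad m\geq0 .
\end{equation}

\medskip
\emph{Step 2: The moments vanish.}
Fix a nonzero $\phi\geq0$ in $C_c^\infty(1,2)$, and put
\[
\phi_\eps(\tau)=\eps^{-1}\phi(\tau/\eps),\qquad\psi_\eps(t,x)=\phi_\eps(t_0-t)\,p_{t_0-t}(x_0,x).
\]
By the semigroup property, $(e^{-\sigma\LL}u,\psi_\eps)=\int\phi_\eps(\tau)U(\tau+\sigma)\,d\tau$ for $\sigma\geq0$. So \eqref{eq:bal} gives
\[
\langle\LL^su,\psi_\eps\rangle=\int_0^\infty U(\tau)\,\eps^{-1-s}(D^s\phi)(\tau/\eps)\,d\tau,
\]
where
\[
D^s\phi(\tau)=\frac1{\Gamma(-s)}\int_0^\infty\big(\phi(\tau-\sigma)-\phi(\tau)\big)\frac{d\sigma}{\sigma^{1+s}}.
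\]
The function $D^s\phi$ is bounded, and for $\tau>2$ it equals $\Gamma(-s)^{-1}\int\phi(\sigma)(\tau-\sigma)^{-1-s}d\sigma$. Hence, for every $M$ and uniformly in $\tau>0$,
\[
D^s\phi(\tau)=\sum_{m<M}k_m\tau^{-1-s-m}+O(\tau^{-1-s-M}).
\]
Each $k_m$ is a nonzero multiple of $\int\sigma^m\phi\,d\sigma$, so $k_m\neq0$. By \eqref{eq:growth},
\begin{equation}\label{eq:asym}
\langle\LL^su,\psi_\eps\rangle=\sum_{m<M}k_m\eps^m\int_0^\infty\tau^{-1-s-m}U\,d\tau+O(\eps^M).
\end{equation}

We claim that the left side is $O(\eps^M)$. Fix $\beta>M+1$ and the corresponding $\rho$ from Proposition \ref{prop:vanish}. We use $|\LL^su|\leq V|u|$ and \eqref{eq:gauss}, pass to the variables $(\ell,x)$, and apply H\"older's inequality. Since $\phi_\eps$ restricts $\ell$ to an interval of length $\log2$, this gives
\[
|\langle\LL^su,\chi_\rho\psi_\eps\rangle|\leq C\eps^{\beta-s}\|e^{-s\ell}V_\rho^\sharp\|_Z\,\|e^{\beta\ell}e^{-|x|^2/8}v_\rho^0\|_Y=O(\eps^M).
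\]
For small $\eps$, the function $(1-\chi_\rho)\psi_\eps$ is supported where $d_g(x_0,x)\geq\rho/2$. By \eqref{eq:gauss}, its $L^2$ norm is $O(e^{-c/\eps})$. Its $H^1(\R^{n+1})$ norm is $O(\eps^{-C})$, because the spectral theorem and \eqref{eq:gauss} give
\[
\|A^{j/2}p_\tau(x_0,\cdot)\|_{L^2}\leq C\tau^{-j/2-n/4},\qquad j=0,1,2 .
\]
By interpolation its $\HH^s$ norm is $O(\eps^M)$, and the claim follows. Thus all the moments in \eqref{eq:asym} vanish, and Lemma \ref{lem:mom} gives $U=0$ a.e.

\medskip
\emph{Step 3: Conclusion.}
Let $S\subset O\cap\{t>t_*\}$ be a set of positive measure on which $u=0$. We have shown that, for a.e. $(t_0,x_0)\in S$,
\[
\big(e^{-(t_0-t)A}u(t)\big)(x_0)=0\quad\text{for a.e. }t<t_0 .
\]
By Fubini's theorem, for a.e. $t<t_*$ the function $(\sigma,x)\mapsto e^{-\sigma A}u(t)(x)$ vanishes on a set of positive measure. Lemma \ref{lem:heat} with $D=\R^n$ and $\phi_2=0$ shows that it vanishes identically. Hence $u(t)=0$. \qed

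\section{Proofs of the uniqueness theorems}\label{sec:inverse}

\subsection{Proof of Theorem \ref{thm:Q}}
If $Q_1=Q_2$ a.e. in $(t_f,t_W)\times\Omega$, the data agree in $W$ by Lemma \ref{lem:causal}(ii).

Conversely, suppose that the data agree, and let $u_1,u_2$ be the two solutions. Then $u_1-u_2$ and $\LL^s(u_1-u_2)$ vanish in $W$. Apply Theorem \ref{thm:ucp} with $V=0$ on bounded open subsets of $W$, and let $t_*\to t_W$. This gives $u_1=u_2$ for $t<t_W$. By \eqref{eq:bal}, also $\LL^su_1=\LL^su_2$ for $t<t_W$. Subtracting the two equations, we get
\[
(Q_1-Q_2)u_1=0\quad\text{a.e. in }(-T,t_W)\times\Omega .
\]
Suppose that $Q_1\neq Q_2$ on a subset of $(t_f,t_W)\times\Omega$ of positive measure. Then for some $t_*>t_f$ the function $u_1$ vanishes on a subset of $\Omega_T\cap\{t>t_*\}$ of positive measure. Theorem \ref{thm:ucp} with $V=|Q_1|$ gives $u_1=0$ in $(-\infty,t_*)\times\R^n$. Hence $f=0$ for $t<t_*$, which contradicts the definition of $t_f$. \qed

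\subsection{Proof of Theorem \ref{thm:g}}
We use the following result of the boundary control method. It is the case of vanishing lower order terms in \cite[Theorem 1.1]{SS}, and it refines \cite{HLOS}.

\begin{theorem}\label{thm:bc}
Let $g_1,g_2$ be complete smooth Riemannian metrics on $\R^n$, $n\geq2$, and let $\U\subset\R^n$ be nonempty and open. Suppose that for every $F\in C_c^\infty((0,\infty)\times\U)$ the solutions of $(\p_\varrho^2-\Delta_{g_j})w_j=F$ with zero initial data agree in $(0,\infty)\times\U$. Then there is a diffeomorphism $\Phi$ of $\R^n$ with $g_1=\Phi^*g_2$ and $\Phi|_\U=\mathrm{id}$.
\end{theorem}

\emph{Step 1: The input.}
Choose a sequence $\phi_k\in C_c^\infty(\U)$, $k\geq1$, which lies in the unit sphere of $L^2(\U)$ and has every point of that sphere as a limit point. Choose $\eta\in C_c^\infty(1,2)$ with $\int\eta=1$. Put
\[
\eps_k=2^{-k-1}(T_2-T_1),\qquad I_k=(T_1+\eps_k,T_1+2\eps_k),
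\]
\[
f(t,x)=\sum_{k\geq1}\theta_k\,\eta\Big(\frac{t-T_1}{\eps_k}\Big)\phi_k(x).
\]
Here $\theta_k>0$ decreases so fast that the series converges in $C^\infty(\R^{n+1})$. Then $f\in\widetilde\HH^s((\Omega_e)_T)$ and $t_f=T_1$. The intervals $I_k$ are disjoint, so
\[
\|f\|_{L^2(\{t<T_1+2\eps_k\})}\leq C\theta_k\eps_k^{1/2},\qquad\int_{I_k}f\,dt=\theta_k\eps_k\phi_k .
\]
Let $u_j$ be the solution for $(g_j,Q_j)$. By Lemma \ref{lem:causal}(iii) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:avg}
\Big\|\frac1{\theta_k\eps_k}\int_{I_k}u_j(t)\,dt-\phi_k\Big\|_{L^2(\R^n)}\leq C\eps_k^s\quad\text{for large }k .
\end{equation}

\medskip
\emph{Step 2: Comparison of heat flows.}
Assume that the data agree in $W$. For $\varphi\in C_c^\infty(W)$ put
\[
D_\varphi(\tau)=(e^{-\tau\LL_1}u_1,\varphi)-(e^{-\tau\LL_2}u_2,\varphi),\qquad\LL_j=\p_t+A_j .
\]
Let $d>0$ be the distance from the spatial projection of $\supp\varphi$ to $\overline\Omega$. It is the same for both metrics. For $\varrho<d$, finite speed of propagation shows that $\cos(\varrho\sqrt{A_1})\varphi(t)$ and $\cos(\varrho\sqrt{A_2})\varphi(t)$ coincide and are supported in $\Omega_e$. There $u_1=u_2$ and $dV_{g_1}=dV_{g_2}$. Hence \eqref{eq:cos} gives
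\[
|D_\varphi(\tau)|\leq C\|\varphi\|_{L^2}\,e^{-d^2/(4\tau)},\qquad\tau>0 .
\]
By \eqref{eq:bal}, equality of the data means that $\int_0^\infty\tau^{-1-s}D_\varphi\,d\tau=0$ for all $\varphi$. The local operator $\LL^*=-\p_t-\Delta_{g_j}$ does not depend on $j$ in $W$, and $D_\varphi'=-D_{\LL^*\varphi}$. Replacing $\varphi$ by $(\LL^*)^m\varphi$ and integrating by parts, we find
\[
\int_0^\infty\tau^{-1-s-m}D_\varphi\,d\tau=0,\qquad m\geq0 .
\]
By Lemma \ref{lem:mom}, $D_\varphi\equiv0$.

Choose an open box $J\times B\subset W$ with $t_1:=\inf J>T_1$. By Fubini's theorem, for a.e. $t<t_1$ we have $e^{-\sigma A_1}u_1(t)=e^{-\sigma A_2}u_2(t)$ for a.e. $(\sigma,x)\in(J-t)\times B$. By Lemma \ref{lem:heat}, this identity holds in $(0,\infty)\times\Omega_e$. We integrate it over $t\in I_k$ for large $k$, use \eqref{eq:avg}, and pass to the limit along subsequences. The result is
\begin{equation}\label{eq:heateq}
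e^{-\sigma A_1}\phi=e^{-\sigma A_2}\phi\quad\text{in }\Omega_e,\qquad\sigma>0,\ \phi\in L^2(\U).
\end{equation}

\medskip
\emph{Step 3: Recovery of the metric and the potential.}
By \eqref{eq:heateq}, \eqref{eq:cos} and the injectivity of the Laplace transform, $\cos(\varrho\sqrt{A_1})\phi=\cos(\varrho\sqrt{A_2})\phi$ in $\U$ for all $\varrho$ and all $\phi\in C_c^\infty(\U)$. Integration in $\varrho$ and Duhamel's formula verify the hypothesis of Theorem \ref{thm:bc}. Let $\Phi$ be the resulting isometry. Both $\Phi$ and the inclusion are local isometries from the connected manifold $(\Omega_e,g_1)$ into $(\R^n,g_2)$, and they agree in $\U$. So $\Phi$ is the identity in $\Omega_e$.

Any diffeomorphism $\Phi$ which is the identity in $\Omega_e$ maps the Lipschitz domain $\Omega$ onto itself. Composition with it preserves $\HH^s$, $\V$ and admissibility, and it intertwines the fractional powers for $g_2$ and $\Phi^*g_2$. Thus, whenever $g_1=\Phi^*g_2$,
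\[
\Lambda_{g_2,Q_2}f=\Lambda_{g_1,\widetilde Q_2}f,\qquad\widetilde Q_2(t,x)=Q_2(t,\Phi(x)).
\]
Theorem \ref{thm:Q}, applied to $Q_1$ and $\widetilde Q_2$, now yields both implications. \qed

\begin{remark}\label{rem:radial}
The input in Theorem \ref{thm:g} cannot be arbitrary. Let $n\geq3$, let $\Omega$ be the unit ball, and let $Q=0$. In polar coordinates take $g=d\varrho^2+k_\varrho$, where the metrics $k_\varrho$ on $S^{n-1}$ have the same volume form as $\varrho^2g_{S^{n-1}}$. Choose them equal to $\varrho^2g_{S^{n-1}}$ for $\varrho\notin[\frac14,\frac12]$, but not for all $\varrho$.

Averaging over spheres commutes with $\Delta_g$, and $\Delta_g=\Delta$ on radial functions. So every radial input produces the same solution and the same data for $g$ as for the Euclidean metric. On the other hand, if $\mathcal S$ is the shape operator of the spheres, the Riccati equation gives
\[
\mathrm{Ric}(\p_\varrho,\p_\varrho)=-|\mathcal S-\varrho^{-1}I|^2\not\equiv0 .
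\]
Hence $g$ is not flat.
\end{remark}

\end{document}
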